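# Generic Type-II Route to Chaotic Phase Synchronization: Laminar Law, Threshold, and Two-Sided Phase Slips

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study phase slips at a distance $\mu$ from a generic type-II point, where the locked state has complex multipliers $e^{\pm i\alpha}$, under deterministic chaotic forcing of strength $\sigma$. For irrational $\alpha/2\pi$ we prove one formula for the logarithm of the average laminar length. At one end it gives $\mu^2/\sigma^2Q(\alpha)$, where $Q$ is the power spectrum of the drive. At the other it diverges at a finite synchronization threshold. For weak forcing this threshold is not set by any fixed periodic orbit, and it can jump at every rational $\alpha/2\pi$. We also prove that the escaping orbit is uniformly distributed over the orbits of the unforced critical map. Hence $+2\pi$ and $-2\pi$ slips can coexist without any symmetry, however rare they are.

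---

Two interacting oscillators are synchronized when their phase difference stays bounded. Near the border of this regime, locking holds over long laminar intervals, each ended by a slip of one full turn. The length $l$ of these intervals and the direction of the slips characterize the transition.

Chaotic oscillators can lock in the same way while their amplitudes stay irregular [1]. In this phase synchronization (PS), the amplitudes act on the phase difference as a bounded deterministic noise. On the usual route the slips have one sign and show type-I intermittency [2]. Close to the critical coupling $\epsilon_c$ they follow the eyelet law $\ln\langle l\rangle\propto|\epsilon_c-\epsilon|^{-1/2}$, which is attributed to the bifurcation of one periodic orbit [3]. Whether a nonperiodic orbit can mediate such a transition was asked in Ref. [4].

Kim, Kim, Kye, and Park [5] found a second route, with slips of both signs, in hyperchaotic Rössler oscillators. Using a real cubic map with Gaussian white noise, they obtained $\ln\langle l\rangle\propto|\epsilon-\epsilon_t|^2$, where $\epsilon_t$ is the type-II point. Later work on this model gave the constant and the distribution of $l$ [6], and sharp prefactors are known for diffusions near a pitchfork [7]. For deterministic forcing, Kifer [8] expressed exit times through the quasipotential of a fixed averaged system. A chaotic Kramers law and tipping windows bounded by periodic orbits appear in Ref. [9], and the Hopf bifurcation with bounded random noise in Ref. [10].

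The real cubic model has two weaknesses. First, Gaussian noise leaves no PS threshold. Second, a real multiplier gives a pitchfork, which needs a symmetry. Add a mismatch $\Delta$, so that $dx=(\Delta-\mu x+x^3)dt+\sqrt{2D}\,dW$. With $V_0=\mu x^2/2-x^4/4$, the probabilities of leaving $(-\rho,\rho)$ to the right and to the left from $x=0$ have the ratio

$$\frac{\int_0^\rho e^{(V_0+\Delta x)/D}dx}{\int_0^\rho e^{(V_0-\Delta x)/D}dx}=\exp\left[(2+o(1))\frac{\Delta\sqrt\mu}{D}\right]\tag{1}$$

for $D\ll\mu^2$ and $0<\Delta\ll\mu^{3/2}$. One sign of slip therefore disappears once $\Delta\gg D/\sqrt\mu$.

In this paper we treat generic type-II intermittency, which has complex multipliers [11], with deterministic forcing and no symmetry. Theorem 1 extends the law of Ref. [5] up to a true threshold. Theorem 2 shows how the threshold depends on the arithmetic of $\alpha$. Theorem 3 shows that the bias (1) is absent.

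We describe the chaotic amplitudes by a mixing two-sided subshift of finite type $T$, with the Gibbs measure $P$ of a Hölder potential. This covers the natural measures of mixing hyperbolic attractors and of their products, which are hyperchaotic. We use two standard facts [12]. Each admissible word of length $n$ has probability at least $e^{-Cn}$. Also, for some $\vartheta<1$,

$$|P(\mathcal A\cap\mathcal A')-P(\mathcal A)P(\mathcal A')|\le C\vartheta^LP(\mathcal A)P(\mathcal A')\tag{2}$$

if $\mathcal A$ depends on the symbols up to time $n$ and $\mathcal A'$ on those from time $n+L$ on. The symbols up to time $n$ generate the $\sigma$-field $\mathcal F_n$. Positive constants $C,c$ may change from line to line.

The deviation $z\in\mathbb C$ from the locked state obeys the local Poincaré map

$$z_{n+1}=e^{i\alpha}\left[(1-\mu+i\nu\mu)z_n+(1+ib)|z_n|^2z_n+\sigma f(T^n\omega)+R(z_n,T^n\omega)\right].\tag{3}$$

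Here $\mu\propto\epsilon-\epsilon_t$ is positive, $\nu$ and $b$ are real, and $f$ is complex and Hölder. We assume the following.

- With $x=|z|+\sqrt\mu$, we have $|R|\le Cx(x^3+\sigma)$ and $|D_zR|\le C(x^3+\sigma)$.
- Among sequences that agree on $|j|<L$, both $\sigma f$ and $R$ vary by at most $C\sigma\vartheta^L$.
- As $\mu,\sigma\to0$, the map tends uniformly to $F(z)=e^{i\alpha}z[1+(1+ib)|z|^2+\tilde c|z|^4]+O(|z|^6)$, where the remainder has derivative $O(|z|^5)$.

The normal form theorem [13] brings every smooth, weakly driven, nondegenerate subcritical Neimark–Sacker bifurcation with irrational $\alpha/2\pi$ to this form. Multiplicative fluctuations are included in $R$.

We start from a fixed $z_0=o(\sqrt\mu)$ and let $l$ be the first $n$ with $|z_n|\ge\rho$, where $\rho$ is a small constant. Unless stated otherwise, limits are taken as $\mu\to0$ and $\sigma/\mu\to0$, which is the regime of rare slips.

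Outside the disc $|z|\le2\rho$ we evaluate the right side of (3) at the nearest point of the disc. This does not affect $l$. The Lipschitz constant of the map is then below $\vartheta^{-1/2}$, so the influence of future symbols on $z_n$ is bounded by a geometric series:

$$|z_n-\hat z_n|\le C\sigma,\qquad \hat z_n=E(z_n|\mathcal F_n).\tag{4}$$

In the rotating frame the drive enters through the sums $S_n=\sum_{k<n}e^{-ik\alpha}f\circ T^k$. With $\langle p,w\rangle=\mathrm{Re}(\bar pw)$, define

$$a_n(p)=\ln Ee^{\langle p,S_n\rangle},\qquad \beta(\alpha)=\lim_{n\to\infty}\frac1n\max_\omega|S_n|,\qquad Q(\alpha)=\sum_{k\in\mathbb Z}e^{-ik\alpha}\,\mathrm{Cov}(f\circ T^k,f).$$

The limit exists by subadditivity. The power spectrum $Q$ is real analytic, so it has finitely many zeros unless $f$ is constant. Pressures of weighted sums such as $S_n$ were studied in Ref. [14].

**Lemma.** *Let $\alpha/2\pi$ be irrational.*

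*(i) $P(\max_{k\le n}|S_k|\ge C+y\mid\mathcal F_0)\le4e^{-cy^2/n}$.*

*(ii) $a_n(p)/n$ converges locally uniformly to a convex function $\Lambda(|p|)$.*

*(iii) As $p\to0$, $a_n(p)=(Q/4+o(1))\,n|p|^2+o(1)$, uniformly in $n$.*

*Statements (ii) and (iii) also hold, uniformly, after conditioning on $\mathcal F_0$.*

*Proof.* By (2), $E(f\circ T^k|\mathcal F_j)$ is exponentially close to $Ef$ for $k>j$. By the Hölder property it is exponentially close to $f\circ T^k$ for $k<j$. Since the partial sums of $e^{-ik\alpha}$ are bounded, the martingale $\sum_{k\ge0}e^{-ik\alpha}[E(f\circ T^k|\mathcal F_j)-Ef]$ equals $S_j+O(1)$. Its increments are bounded, and the Azuma–Hoeffding maximal inequality gives (i).

Write $S_{n+m}=S_n+e^{-in\alpha}S_m\circ T^n$. The first term is within $O(1)$ of a function of the symbols up to $n$. The second is within $O(L)$ of a function of the symbols from $n+L$ on. Taking $L$ of order $1+\ln_+(1/|p|)$ in (2) gives

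$$|a_{n+m}(p)-a_n(p)-a_m(e^{in\alpha}p)|\le C|p|\,[1+\ln_+(1/|p|)].\tag{5}$$

The same argument bounds the effect of conditioning on $\mathcal F_0$. Now cut $S_n$ into blocks of fixed length $m$. By Weyl's equidistribution theorem, every limit point of $a_n(p)/n$ is within $O(1/m)$ of the average of $a_m/m$ over the circle of radius $|p|$. The functions $a_n/n$ are convex and uniformly Lipschitz, so (ii) follows.

For (iii), take $m=\lceil|p|^{-3/2}\rceil$. Correlations decay exponentially and $e^{2i\alpha}\ne1$, so $E|S_m|^2=mQ+O(1)$ and $ES_m^2=O(1)$. Also $ES_m=O(1)$, and (i) gives $E|S_m|^3e^{|p||S_m|}=O(m^{3/2})$. Taylor expansion yields $a_m(p)=m|p|^2(Q/4+o(1))$. The error in (5) is $o(m|p|^2)$ per block, and a last block shorter than $m$ contributes $o(1)$. ∎

Suppose $Q>0$. Then $\Lambda(p)\sim Qp^2/4$ at zero. The probability of a single maximizing word gives $\beta p-C\le\Lambda(p)\le\beta p$. Hence $\Lambda(p)/p$ increases strictly from $0$ to $\beta$, and we denote its inverse by $p_*(v)$. By concavity, $\kappa=\lim_{p\to\infty}[\beta p-\Lambda(p)]$ exists, and it is positive and finite. Set

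$$\mu_c=3\left(\frac{\sigma\beta(\alpha)}2\right)^{2/3}.\tag{6}$$

**Theorem 1.** *Let $\alpha/2\pi$ be irrational, $Q(\alpha)>0$, and $\limsup\mu/\mu_c<1$. Then*

$$\ln(\mu\langle l\rangle)=(1+o(1))\,\Phi,\qquad \Phi=\frac1\sigma\int_0^{\sqrt\mu}p_*\!\left(\frac{\mu x-x^3}{\sigma}\right)dx.\tag{7}$$

*The product $\mu\Phi$ depends only on $\mu/\mu_c$, and*

$$\Phi\sim\frac{\mu^2}{\sigma^2Q(\alpha)}\quad(\mu/\mu_c\to0),\qquad \Phi\sim\frac{\pi\kappa}{\sqrt{\mu_c(\mu_c-\mu)}}\quad(\mu/\mu_c\to1).\tag{8}$$

*Proof.* We follow the block scheme of large deviation theory [8,15], with estimates that remain valid as $\mu/\mu_c\to0$. Put

$$s=\mu^{3/2}/\sigma,\qquad A=s^2/\mu=\mu^2/\sigma^2,\qquad d(r)=r-r^3.$$

The maximum of $d$ is $2/(3\sqrt3)$, attained at $r_c=1/\sqrt3$. Thus $\mu<\mu_c$ means $s\,d(r_c)<\beta$, and $\mu\Phi=s\int_0^1p_*(s\,d(r))\,dr$. The two limits (8) follow from $p_*(v)\sim4v/Q$ at $v=0$, from $p_*(v)\sim\kappa/(\beta-v)$ at $v=\beta$, and from $d(r)\simeq d(r_c)-\sqrt3(r-r_c)^2$.

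To prove (7), pass to a subsequence with $s\to s_0\ge0$. Let $H(q)=\Lambda(s_0q)/s_0^2$ if $s_0>0$, and $H(q)=Qq^2/4$ if $s_0=0$. Define $q_*(r)$ on $[0,1]$ by $H(q_*)/q_*=d(r)$, and put $q_*=0$ for $r\ge1$. Then $A\to\infty$ and $\Phi/A\to I=\int_0^1q_*\,dr>0$.

For bounded $u_n=\mu^{-1/2}e^{-in\alpha}z_n$, Eq. (3) reads

$$u_{n+1}=u_n+\mu\left[B(u_n)+s^{-1}e^{-in\alpha}f(T^n\omega)+o(1)\right],\tag{9}$$

where $B(u)=[-1+i\nu+(1+ib)|u|^2]u$ has radial component $-d(|u|)$. By (4), $\hat u_n=E(u_n|\mathcal F_n)$ equals $u_n+o(1)$.

Consider a block of $N=\lfloor h/\mu\rfloor$ steps starting at time $n$. Let $W_k=(\mu/s)e^{-in\alpha}S_k\circ T^n$, $W=W_N$, and $M=\max_{k\le N}|W_k|$. Write $E_n$ and $P_n$ for conditioning on $\mathcal F_n$. The Lemma gives, uniformly in the past and in bounded $q\in\mathbb C$,

$$\ln E_ne^{A\langle q,W\rangle}=A[hH(|q|)+o(1)],\qquad P_n(M\ge y+o(1))\le4e^{-cAy^2/h}.\tag{10}$$

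In particular $E_ne^{KAM^2}=e^{o(A)}$ whenever $Kh$ is small. If $|\hat u_n|\le2$, $M\le1/2$, and $h$ is small, the orbit stays in $|u|\le4$ during the block, and

$$\hat u_{n+N}=\hat u_n+hB(\hat u_n)+W+O(h^2+hM)+o(1).\tag{11}$$

*Lower bound.* Fix a small $\eta>0$. Choose a smooth $g\ge0$, compactly supported in $(0,1)$ and positive on $[\eta,1-\eta]$, with $g\le q_*/(1+\eta)^2$. We can arrange that $I_\eta=\int_\eta^{1-\eta}g\,dr$ tends to $I$ as $\eta\to0$. The function

$$e(r)=\frac{H((1+\eta)g(r))}{1+\eta}-g(r)d(r)$$

is nonpositive, and it is at most $-c_0<0$ on $[\eta,1-\eta]$.

Let $V(u)=\int_0^{|u|}g\,dr$ and $r=|\hat u_n|\le1$. By (11),

$$V(\hat u_{n+N})\le V(\hat u_n)-hg(r)d(r)+\langle\nabla V(\hat u_n),W\rangle+K(h^2+M^2)+o(1),$$

with $K$ independent of $h$. This also holds for $M>1/2$, because $V$ and $\nabla V$ are bounded. For small $h$, Hölder's inequality with exponent $1+\eta$ and (10) give

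$$E_ne^{AV(\hat u_{n+N})}\le\exp\{A[V(\hat u_n)+he(r)+Kh^2+o(1)]\}.$$

Take $Kh<c_0/2$ and $Kh^2<\eta/2$. The right side is then at most $e^{AV(\hat u_n)}$ for $\eta\le r\le1-\eta$, and at most $e^{A[V(\eta)+\eta]}$ for $r<\eta$.

Let $J$ be the first $j$ with $|\hat u_{jN}|\ge1-\eta$. Summing over the blocks before $J$ and using Markov's inequality gives $P(J\le j)\le(j+1)e^{-A(I_\eta-\eta)}$. If $J>j$ and $M\le1/2$ in each of the first $j$ blocks, then $l>jN$. By (10), for small $h$ each block violates $M\le1/2$ with probability at most $e^{-AI}$. Hence $l>N\lfloor e^{A(I_\eta-2\eta)}\rfloor$ with probability tending to one. Letting $\eta\to0$ proves the lower bound.

*Upper bound.* The convex function $H$ is differentiable outside a countable set. Choose a step function $q(r)$ on $[0,2]$, with $q_*+\eta\le q\le q_*+2\eta$, whose values are points of differentiability. Put $v=H'(q)$ and $w=v-d(r)$. Since $v\ge H(q)/q$ and $H(q)/q$ is strictly increasing,

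$$w\ge c_1>0,\qquad qv-H(q)\le qw.$$

Let $\hat u_n=re^{i\theta}$ with $r<2$, and let $X=\langle e^{i\theta},W\rangle$. Tilt $P_n$ by $e^{AqX}$. Chebyshev's inequality and (10) at values on either side of $q$ show that $X\to hv$ in probability under the tilted law. Undoing the tilt,

$$P_n\big(X\ge h(v-\eta c_1)\big)\ge e^{-A[hqw+o(1)]}.$$

Take $\delta\ll\eta c_1$ and then $h\ll\delta^2$. By (10), adding the condition $M\le\delta$ does not change this bound. On the resulting event, (11) shows that $r'=|\hat u_{n+N}|$ satisfies $(1-2\eta)hw\le r'-r\le C\delta$. For small $\delta$ it follows that

$$hqw\le(1-2\eta)^{-1}\int_r^{r'}(q_*+3\eta).$$

A bounded number of such blocks reaches $|\hat u|\ge2$. By induction on their number, this happens with probability at least $e^{-A[I+O(\eta)]}$, whatever the past.

Now let $|\hat u_n|\ge2$. By (10) with $h=1$, the bound $\max_{k\le1/\mu}|\sigma S_k\circ T^n|\le\delta\sqrt\mu$ holds with probability tending to one. On this event put $y_k=e^{-ik\alpha}z_{n+k}-\sigma S_k\circ T^n$. As long as $|z_{n+k}|\le2\rho$, Eq. (3) gives inductively

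$$|y_{k+1}|\ge|y_k|+\left[\tfrac34-C(\delta+\rho)-o(1)\right]|y_k|^3\ge|y_k|+\tfrac12|y_k|^3.$$

So $|y_k|^{-2}$ falls by at least $1/2$ per step, and $|z|$ exceeds $2\rho$ within $1/\mu$ steps.

Thus, from any past, the first time with $|\hat z_n|\ge3\rho/2$ occurs within $C_\eta/\mu$ steps with probability at least $e^{-A[I+O(\eta)]}$. This stopping time bounds $l$, so $\mu\langle l\rangle\le C_\eta e^{A[I+O(\eta)]}$. ∎

The first limit in (8) is the quadratic law of Ref. [5]. Its noise intensity is now identified as the spectrum of the chaos at the frequency $\alpha$. The second limit has the eyelet form. The mean of $f$, the detuning $\nu$, the shear $b$, and the multiplicative terms all drop out.

The same proof applies to the real map of Ref. [5], where $\alpha=\nu=b=0$, if $f$ and $R$ are real, $Ef=0$, and $\lim a_n(p)/n$ is even in $p$. Then $Q/4$ becomes $Q/2$, and $\Phi\sim\mu^2/2\sigma^2Q$, in agreement with the white-noise value [6].

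We next show that $\mu_c$ is a true threshold and examine its dependence on $\alpha$.

**Theorem 2.** *Let $\beta(\alpha)>0$.*

*(a) If $\liminf\mu/\mu_c>1$, then $l=\infty$ for every $\omega$ once $\mu$ is small. If $\alpha/2\pi$ is rational, $\nu=b=0$, and $\mu/\mu_c<1$ is fixed, then $P(l<\infty)>0$ for small $\mu$.*

*(b) If $\alpha/2\pi$ is irrational, $\mu/\mu_c$ is fixed, and $\omega$ is a fixed periodic sequence, then $l=\infty$ for small $\mu$.*

*(c) The limit $\gamma(\theta)=\lim n^{-1}\max_\omega\langle e^{i\theta},S_n\rangle$ exists, and*

$$\beta(\alpha)=\max_\theta\gamma(\theta),\qquad \lim_{\alpha'\to\alpha,\ \alpha'\ne\alpha}\beta(\alpha')=\frac1{2\pi}\int_0^{2\pi}\gamma\,d\theta.\tag{12}$$

*The two values agree when $\alpha/2\pi$ is irrational. If $\alpha/2\pi$ is rational and $f$ depends on finitely many symbols, the first is strictly larger.*

*Proof.* Suppose that, for a fixed $m$, $|S_m(T^n\omega)|\le(1-\eta)\,m\,s\,d(r_c)$ for all $n$. By (9), for $|u_n|\le r_c$,

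$$u_{n+m}=u_n+m\mu\,[B(u_n)+w+o(1)],\qquad |w|\le(1-\eta)d(r_c).$$

If $|u_n|$ is within $Cm\mu$ of $r_c$, the modulus decreases over these $m$ steps. Otherwise it cannot reach $r_c$. So $|u_{jm}|\le r_c$ for all $j$. The first hypothesis of (a) supplies such an $m$ for every $\omega$, by the definition of $\beta$. So does the hypothesis of (b), because $S_m$ is then bounded along the periodic orbit.

For the rest of (a), close a long maximizing word into a periodic sequence whose period $m$ satisfies $e^{im\alpha}=1$. We can ensure $|S_m|/m>s\,d(r_c)$. For this drive, (9) converges on bounded intervals of $n\mu$ to $\dot u=B(u)+S_m/(ms)$. The solution from $0$ moves along a ray with speed bounded below, so it passes any given radius. The same holds on a cylinder of positive probability. Once $|u|$ is large, each step increases $|z|$ by at least $|z|^3/2$ for every drive, and so $l<\infty$.

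For (c), let $\gamma_n(\theta)=\max_\omega\langle e^{i\theta},S_n\rangle$. Joining maximizing words by connecting words of bounded length gives

$$|\gamma_{n+m}(\theta)-\gamma_n(\theta)-\gamma_m(\theta+n\alpha)|\le C,$$

uniformly in $\alpha$. Hence $\gamma$ exists. Up to $O(1/m)$, it is the average of $\gamma_m/m$ over the orbit of $\theta$ under rotation by $m\alpha$. The convergence is uniform because $\gamma_n/n$ is uniformly Lipschitz, and this gives the first identity.

As $\alpha'\to\alpha$ with $\alpha'\ne\alpha$, the orbits of rotation by $m\alpha'$ become equidistributed on the circle. Letting $m\to\infty$ afterwards gives the second identity. For irrational $\alpha/2\pi$, the same averaging shows that $\gamma$ is constant.

Finally, let $\alpha=2\pi j/k$ and let $f$ depend on finitely many symbols. Then $\gamma$ is the largest cycle mean in a finite graph whose vertices record a word and the time modulo $k$. It is thus a maximum of finitely many functions $\langle e^{i\theta},v\rangle$, and cannot be a positive constant. ∎

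As an example, let $f=\pm1$ be the first binary digit of the baker's map. For irrational $\alpha/2\pi$,

$$\Lambda(p)=\frac1{2\pi}\int_0^{2\pi}\ln\cosh(p\cos\theta)\,d\theta,\qquad Q=1,\qquad\kappa=\ln2,\qquad\beta=\frac2\pi.$$

If instead $\alpha/\pi$ has reduced denominator $k$, then

$$\beta=\max_\theta\frac1k\sum_{j<k}\left|\cos\left(\theta+\frac{\pi j}k\right)\right|=\frac1{k\sin(\pi/2k)}>\frac2\pi.$$

The threshold coefficient therefore jumps at every rational. By (b), at irrational rotation the periods of the drive orbits that cause slips must diverge as $\sigma\to0$. This is a weak-forcing counterpart of the nonperiodic transition sought in Ref. [4].

To determine the direction of the slips, we first label the orbits leaving the origin by a Fatou-type coordinate. For $z=re^{i\theta}$, put $t=-1/(2r^2)+c_2\ln r$ and $\psi=\theta-b\ln r$. With $c_2$ chosen to cancel the term of order $r^2$, the critical map $F$ becomes

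$$(t,\psi)\mapsto(t+1,\psi+\alpha)+O(|t|^{-3/2}).$$

The same error bound holds for first derivatives, and it is summable along backward orbits. Hence $\Psi=\lim_n[F^{-n}+n(1,\alpha)]$ converges in $C^1$. For small $\rho$ it is a diffeomorphism on $0<r\le2\rho$, with

$$\Psi=(t,\psi)+O(r),\qquad\Psi\circ F=\Psi+(1,\alpha).\tag{13}$$

The orbits of $F$ thus form the torus $\mathbb T=(\mathbb R\times\mathbb R/2\pi\mathbb Z)/\mathbb Z(1,\alpha)$. Let $\Pi(z)$ be the class of $\Psi(z)$ in $\mathbb T$.

**Theorem 3.** *Let $\alpha/2\pi$ be irrational and $Q(\alpha)>0$. Along any sequence of parameters with $P(l<\infty)>0$, the law of $\Pi(z_l)$ given $l<\infty$ converges to the uniform measure on $\mathbb T$.*

No margin from the threshold is required here.

*Proof.* By Theorem 2(a), $s$ is bounded. Fix large $\Gamma$ and $G$, then a small $\delta$, and put $r_1=(\sigma/\delta)^{1/3}$. Note that $\mu/r_1^2=(s\delta)^{2/3}$. For $r_1/2\le|z|\le\rho$, each step increases $|z|$ by $|z|^3[1+O(\delta^{2/3}+|z|)]$. So $l<\infty$ exactly when the first time $n$ with $|\hat z_n|\ge r_1$ is finite, and then $|z_n|\sim r_1$. We condition on the value of $n$ and on $\mathcal F_n$, and put $\theta=\arg\hat z_n$.

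Define a reference orbit $z^\circ$ starting from $z^\circ_n=\hat z_n$. For $N=\lceil\Gamma/\delta^2\rceil$ steps it follows (3) without the terms $\sigma f+R$. After that it follows the full map (3), driven by a sequence that agrees with $\omega$ from time $n+N$ on and is determined by those symbols. Let

$$\zeta=\frac{z-z^\circ}{z^\circ|z^\circ|^2}.$$

During the first $N$ steps the map is a rotation up to a relative error $O(r_1^2)$, and $R=o(\sigma)$. Since $N$ is fixed, (4) gives

$$\zeta_{n+N}=\delta e^{-i\theta}S_N\circ T^n+O(\delta)+o(1).\tag{14}$$

For $j\ge n+N$, write $r=|z_j^\circ|$ and $e_j=\mu+\sigma/r+r^3$. As long as $r|\zeta_j|\le1$, Eq. (3) gives $|z^\circ_{j+1}|^2=r^2[1+2r^2+O(e_j)]$. It also shows that $r^2\zeta=z/z^\circ-1$ increases by $2(1+ib)r^4\,\mathrm{Re}\,\zeta_j+O(r^2e_j|\zeta_j|)$, apart from the difference between the two drives. Therefore

$$\zeta_{j+1}=(1-2r^2)\zeta_j+2(1+ib)r^2\,\mathrm{Re}\,\zeta_j+O\big(e_j|\zeta_j|+\delta\vartheta^{j-n-N}\big).$$

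Up to the error term, $\mathrm{Re}\,\zeta$ is conserved and $\mathrm{Im}\,\zeta-b\,\mathrm{Re}\,\zeta$ is multiplied by $1-2r^2$.

Let $m$ be the first time with $|z_m^\circ|\ge\delta$. The reference radius grows by about $r^3$ per step, so

$$\sum_{j<m}e_j\le C\int_{r_1/2}^{2\delta}(\mu+\sigma/r+r^3)\,\frac{dr}{r^3}=O(\delta^{2/3}).$$

On the event $|\delta S_N\circ T^n|\le G$, Gronwall's inequality then gives $|\zeta_j|\le CG$ up to time $m$. Moreover $\mathrm{Re}\,\zeta$ changes by only $O(G\delta^{2/3})$.

At time $m$, the two orbits differ by $\mathrm{Re}\,\zeta_m+O(G^2\delta^2)$ in $t$ and by $O(G\delta^2)$ in $\psi$. The number of steps from $m$ to $l$ stays bounded as $\mu\to0$, so $\Pi$ is conserved over them in the limit. With (13) and (14),

$$\Pi(z_l)=\Pi(z_m^\circ)+(X,0)+O(G\delta^{2/3})+o(1),\qquad X=\delta\langle e^{i\theta},S_N\circ T^n\rangle.\tag{15}$$

The reference orbit depends only on the symbols up to $n$ and from $n+N$ on. Take $L=\lceil\delta^{-1/2}\rceil$. Then $X$ is within $O(\sqrt\delta)$ of a function of $\theta$ and of the symbols in $[n+L,n+N-L]$. Two applications of (2) show that these symbols are independent of $(\theta,z^\circ)$, up to $O(\vartheta^L)$ in total variation. By Lemma (iii), $X$ tends as $\delta\to0$ to a centered Gaussian of variance $\Gamma Q/2$, uniformly in $\theta$. By Lemma (i), the event discarded above has small probability for large $G$.

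A nontrivial character of $\mathbb T$ has the form $\chi=e^{i(\lambda t+k\psi)}$, with $k\in\mathbb Z$ and $\lambda+k\alpha\in2\pi\mathbb Z$. Irrationality forces $\lambda\ne0$. Letting $\mu\to0$, $\delta\to0$, and $G\to\infty$ in this order in (15), we obtain

$$\limsup\big|E[\chi(\Pi(z_l))\mid l<\infty]\big|\le e^{-\lambda^2\Gamma Q/4}.$$

Since $\Gamma$ is arbitrary, all nontrivial Fourier coefficients tend to zero. ∎

Now let (3) be the local form of a system with phase difference $\phi$, which converges to its unforced critical form uniformly on compact sets. Define the sign of the first slip as the sign of $\phi$ when $|\phi|$ first exceeds $\pi$. Let $U_\pm\subset\mathbb T$ be the open set of critical orbits on which $\pm\phi$ exceeds $\pi$ before $\mp\phi$ reaches $\pi$. Theorem 3 and continuity give

$$\liminf P(\text{the first slip is }\pm2\pi\mid l<\infty)\ge|U_\pm|,\tag{16}$$

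where $|\cdot|$ is normalized area. If $U_+\cup U_-$ has full measure, the two probabilities converge to $|U_\pm|$, independently of the drive. Branching probabilities that do not depend on the noise are also known for perturbed Hamiltonian systems [16].

Both sets can be nonempty in the presence of a mismatch. Consider the inertial phase equation

$$\ddot\phi+\left(2\mu-\frac{\dot\phi^2}{1+\dot\phi^2}\right)\dot\phi+\sin\phi=\Delta+\sigma\,\xi(T^{\lfloor t\rfloor}\omega),$$

with $\xi$ real, Hölder, and nonconstant. Its time-one map has a subcritical Neimark–Sacker bifurcation at $\mu=0$, with $\alpha=(1-\Delta^2)^{1/4}$. Here $f$ is a nonzero multiple of $\xi$, so the theorems apply for all but countably many small $\Delta$.

At $\mu=\sigma=\Delta=0$, the energy $\dot\phi^2/2-\cos\phi$ grows at the rate $\dot\phi^4/(1+\dot\phi^2)$. Every orbit leaving the origin therefore crosses $\phi=\pm\pi$, unless it lies on the stable manifold of a saddle. By symmetry both crossings occur, and both persist for small $\Delta$. For such a fixed mismatch, both signs keep a probability bounded away from zero up to the threshold, in contrast to (1).

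In conclusion, we have proved a laminar law for the generic type-II route under deterministic chaotic forcing, of which the quadratic law of Ref. [5] is one limit. The route ends at the finite threshold (6), whose coefficient depends on the arithmetic of the rotation angle, and its two-sided slips need no symmetry. The results assume a hyperbolic drive without feedback from $z$ and concern one laminar phase, so they are not statements about the Rössler equations themselves. Equation (7) gives the leading exponent and not the prefactor. Its eyelet limit applies when $\mu/\mu_c\to1$ slowly enough, at a rate that we have not quantified.

---

[1] M. G. Rosenblum, A. S. Pikovsky, and J. Kurths, Phys. Rev. Lett. **76**, 1804 (1996).

[2] K. J. Lee, Y. Kwak, and T. K. Lim, Phys. Rev. Lett. **81**, 321 (1998).

[3] A. Pikovsky, G. Osipov, M. Rosenblum, M. Zaks, and J. Kurths, Phys. Rev. Lett. **79**, 47 (1997); C. Grebogi, E. Ott, and J. A. Yorke, Phys. Rev. Lett. **50**, 935 (1983).

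[4] V. Chigarev, A. Kazakov, and A. Pikovsky, arXiv:2305.18172.

[5] I. Kim, C.-M. Kim, W.-H. Kye, and Y.-J. Park, arXiv:chao-dyn/9912003.

[6] W.-H. Kye *et al.*, Phys. Rev. E **68**, 036203 (2003); A. A. Koronovskii and A. E. Hramov, arXiv:1302.4068.

[7] N. Berglund and B. Gentz, Markov Process. Relat. Fields **16**, 549 (2010).

[8] Y. Kifer, Invent. Math. **110**, 337 (1992); arXiv:0710.2405.

[9] J. Deser, R. Römer, N. Boers, and C. Kuehn, arXiv:2505.18904; P. Ashwin, J. Newman, and R. Römer, arXiv:2405.11680.

[10] R. T. Botts, A. J. Homburg, and T. R. Young, Discrete Contin. Dyn. Syst. **32**, 2997 (2012).

[11] Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).

[12] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, 1975).

[13] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory* (Springer, 2004).

[14] A. Fan, arXiv:2004.03795; B. Bárány, M. Rams, and R. Shi, arXiv:2006.06774.

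[15] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1984).

[16] M. Brin and M. Freidlin, Ergodic Theory Dynam. Systems **20**, 55 (2000).
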